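\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Fb}{\overline{F}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of Stochastic Homogenization, with a Rate, for Fully Nonlinear Uniformly Parabolic Equations}
\author{Claude}
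\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~Lin's qualitative and quantitative homogenization theorems for fully nonlinear uniformly parabolic equations in random spatio-temporal media. Both follow from one deterministic inequality, obtained by applying the ABP estimate to the maximum of discounted correctors over several scales. The proof uses no obstacle problem, no subadditive ergodic theorem and no iterative decay estimate. Under logarithmic mixing, it improves the rate from $\exp(-c|\ln\ve|^{1/3})$ to $\exp(-c|\ln\ve|^{1/2})$.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the behavior, as $\ve\to0$, of the viscosity solution $u^{\ve}=u^{\ve}(x,t,\om)$ of
\begin{equation}\label{hom}
\begin{cases}
u^{\ve}_{t}-F(D^{2}u^{\ve},x/\ve,t/\ve^{2},\om)=0&\text{in } D_{T},\\
u^{\ve}=g&\text{on }\partial_{p}D_{T}.
\end{cases}
\end{equation}
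Here $D\subset\RR^{d}$ is a bounded open set with the uniform exterior cone property, $D_{T}=D\times(0,T]$, and $g$ is continuous on $\partial_{p}D_{T}=(\overline D\times\{0\})\cup(\partial D\times[0,T])$. The random operator $F$ is uniformly elliptic, stationary and ergodic, and need not be convex; the hypotheses (F1)--(F5) are listed below. The limit is described by a deterministic problem
\begin{equation}\label{limit}
\begin{cases}
u_{t}-\Fb(D^{2}u)=0&\text{in } D_{T},\\
u=g&\text{on }\partial_{p}D_{T}.
\end{cases}
\end{equation}
We reprove the two main results of Lin \cite{lin}. The first is qualitative.

\begin{theorem}\label{qual}
Under \textup{(F1)--(F4)} there is a uniformly elliptic $\Fb:\Sd\to\RR$ such that, almost surely, $u^{\ve}$ converges uniformly in $D_{T}$ to the solution $u$ of \eqref{limit}.
\end{theorem}

The second gives a rate. Let $\mu_{g}(r)=\sup\{|g(z)-g(z')|:|z-z'|\le r\}$ be the modulus of continuity of $g$.

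\begin{theorem}\label{quant}
Under \textup{(F1)--(F5)} there are $C,c>0$, depending only on $d,D,T$ and the constants $\la,\La,K_{0},c_{0}$ in the hypotheses, such that for all $\ve\in(0,1)$,
\begin{equation}\label{mainrate}
\EE\norm{u^{\ve}-u}_{L^{\infty}(D_{T})}\le C(1+\norm{g}_{\infty})\kappa_{\ve}+2\mu_{g}(\kappa_{\ve}),\qquad\kappa_{\ve}=\exp\big(-c|\ln\ve|^{1/2}\big).
\end{equation}
In particular, if $g$ is H\"older continuous, there is $\ve_{0}>0$ such that
\begin{equation}\label{linrate}
\PP\Big[\norm{u^{\ve}-u}_{L^{\infty}(D_{T})}\ge\ve^{|\ln\ve|^{-2/3}}\Big]\le\ve^{|\ln\ve|^{-2/3}}\qquad\text{for }\ve<\ve_{0}.
\end{equation}
\end{theorem}

Inequality \eqref{linrate} is the estimate of \cite[Theorem 1.2]{lin}, with its four constants equal to $1$. On two points we follow the proof in \cite{lin} rather than the wording of its hypotheses. First, the mixing condition is written there for a unit cube, but it is applied to cubes as large as their separation (see the proof of Lemma 4.3 there). We state it for such cubes. Second, the last step of that proof takes the solutions to be Lipschitz and has constants depending on the data. We ask for a H\"older continuous $g$ in \eqref{linrate}, and let $\ve_{0}$ depend on the data. Neither point is a loss: Appendix \ref{app} shows that the theorem is false under the literal reading of either hypothesis.

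\medskip
\noindent\textbf{Homogenization Strategy.}
For $M\in\Sd$ and $\delta>0$, let $v_{\delta}$ be the bounded solution of
\begin{equation}\label{cell}
\delta v_{\delta}+\partial_{t}v_{\delta}-F(M+D^{2}v_{\delta},x,t,\om)=0\quad\text{in }\RR^{d+1},
\end{equation}
and put $X_{\delta}=\delta v_{\delta}$. The task is to show that $X_{\delta}$ converges to a constant. Given a level $\ell$ and finitely many values of $\delta$, consider
\[
V=\max_{\delta}\Big(v_{\delta}-\frac{\ell}{\delta}\Big).
\]
This function is bounded, and $V_{t}-F(M+D^{2}V,x,t,\om)\le-\ell$ at every point where \emph{at least one} of the $X_{\delta}$ exceeds $\ell$. If the other points have small density, the ABP estimate forces $X_{\delta'}$ to be almost $\ell$ or larger, for \emph{every} much smaller $\delta'$. Taking $\ell$ just below $\limsup X_{\delta}$ gives $\liminf X_{\delta}\ge\limsup X_{\delta}$.

\medskip
\noindent\textbf{Rates Strategy.}
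At $2n$ widely separated scales, the variables $X_{\delta}(0)$ are nearly independent, since they depend essentially on disjoint intervals of time. Let $m$ be a median of their $2n$ medians. Up to a small error, $n$ of them have an even chance of lying above $m$, so the probability that none does is exponentially small in $n$. The inequality just described then bounds $X_{\delta'}$ from below by almost $m$, at all larger scales. The other $n$ variables give the upper bound. A deterministic argument transfers this estimate to $u^{\ve}-u$.

\medskip
\noindent\textbf{General Assumptions.}
We write $z=(x,t)$, and $\norm{M}$ for the operator norm on the space $\Sd$ of symmetric matrices. The group $\RR^{d+1}$ acts measurably on $(\Omega,\mathcal F,\PP)$ by measure-preserving maps $\tau_{z}$. After discarding a null set, the following hold for all values of the arguments.
\begin{itemize}
\item[(F1)] \emph{Stationarity.} $F(M,z+z',\om)=F(M,z,\tau_{z'}\om)$.
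\item[(F2)] \emph{Ergodicity.} An event invariant under all the $\tau_{z}$ has probability $0$ or $1$.
\item[(F3)] \emph{Uniform ellipticity.} For constants $0<\la\le\La$ and all $N\ge0$,
\[
\la\norm{N}\le F(M+N,z,\om)-F(M,z,\om)\le\La\norm{N}.
\]
\item[(F4)] \emph{Boundedness and regularity.} For a constant $K_{0}\ge1$, a modulus $\rho$ and an exponent $\sigma_{0}>1/2$,
\[
|F(0,z,\om)|\le K_{0},\qquad|F(M,z,\om)-F(M,z',\om)|\le\rho\big((1+\norm{M})|z-z'|^{\sigma_{0}}\big).
\]
\item[(F5)] \emph{Mixing.} The logarithmic mixing condition \eqref{mix} holds.
\end{itemize}

\medskip
\noindent\textbf{Historical/Literature Review.}
Linear equations in nondivergence form were homogenized by Papanicolaou and Varadhan \cite{pv}. The discounted cell problem and the perturbed test function method come from the periodic theory; see Evans \cite{evans}. Caffarelli, Souganidis and Wang \cite{csw} treated nonlinear equations in random media by applying the subadditive ergodic theorem to the contact set of an obstacle problem, and Armstrong and Smart \cite{asrev} shortened their argument. Caffarelli and Souganidis \cite{cs} obtained a rate through an induction on the second moments of the contact masses. Lin \cite{lin} carried both arguments over to spatio-temporal media, using a parabolic subadditive theorem and a lower bound of Fabes--Stroock type from a companion paper.

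A second approach, due to Armstrong and Smart \cite{asquant}, replaces the contact set by a Monge--Amp\`ere measure; a recent use is \cite{hm}. Its parabolic version is due to Lin and Smart \cite{ls}. It also relies on subadditivity and an induction on second moments, together with a strict convexity theorem. It gives an algebraic rate under the stronger hypothesis of a finite range of dependence. We do not recover that rate.

Our function $V$ takes over the role of the obstacle solution in \cite{csw}, and the use of the ABP estimate to absorb its exceptional set comes from there. Taking a maximum over scales is modeled on the proofs of the maximal ergodic theorem by Garsia \cite{garsia} and of Birkhoff's theorem by Katznelson and Weiss \cite{kw}. We know of no earlier use of this device, or of the median argument, for these equations. The final deterministic step is a streamlined form of an argument from \cite{cs}, developed further in \cite{asquant,tur,lin,ls}. As in those papers, it rests on an interior $W^{3,\epsilon}$ estimate for the limiting equation.

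\medskip
\noindent\textbf{Outline of the Paper.}
Section \ref{prelim} states the tools we quote, none of which concerns homogenization. Section \ref{sechom} proves the maximal inequality and Theorem \ref{qual}. Section \ref{secrate} contains the median argument, and Section \ref{secfinal} completes the proof of Theorem \ref{quant}. The appendix is not used in the proofs.

\section{Preliminaries}\label{prelim}
\subsection{Notation}
The Euclidean norm is $|z|$, and $d_{p}(z,z')=(|x-x'|^{2}+|t-t'|)^{1/2}$. We use the sets
\[
Q_{r}(z)=z+B_{r}\times(-r^{2},0],\qquad Z_{r}=B_{r}\times(-r^{2},r^{2}],\qquad C_{r}=(-r,r)^{d}\times(-r^{2},0],
\]
and write $Q_{r}=Q_{r}(0)$. A \emph{quadratic} is a polynomial $P=a+p\cdot x+bt+\frac12x\cdot Mx$. The Pucci operators are $\MM^{+}(N)=\La\tr N_{+}-\frac{\la}{d}\tr N_{-}$ and $\MM^{-}(N)=-\MM^{+}(-N)$. By (F3),
\[
\MM^{-}(N)\le F(M+N,z,\om)-F(M,z,\om)\le\MM^{+}(N),
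\]
and $F$ is $\La$-Lipschitz in $M$. When $M$ is fixed we set $K=K_{0}+\La\norm{M}$, so that $|F(M,z,\om)|\le K$. The constants $C,c>0$ may change from line to line and depend only on the quantities named in Theorem \ref{quant}. We often omit $\om$.

The operator $-F(-M,z,\om)$ satisfies the same hypotheses as $F$. Passing to it, and changing the signs of $M$ and $g$, changes the signs of $v_{\delta}$ and $u^{\ve}$. Every one-sided estimate below therefore has a mirror image.

\subsection{Parabolic Regularity}
Differential inequalities are meant in the viscosity sense, for continuous functions. As usual, a test function need only touch at $(x_{0},t_{0})$ relative to $\{t\le t_{0}\}$. Under (F3) and (F4), the equations $\delta v+v_{t}-F(M+D^{2}v,z)=\text{const}$, with $\delta\ge0$, obey the comparison principle in bounded cylinders. Their Dirichlet problems are uniquely solvable when the base has the exterior cone property, and the solutions are stable under locally uniform convergence of the operator \cite{cil,il,ckls}. We quote three estimates.

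\medskip
\noindent\textbf{ABP Estimate} (\cite{tso,wang,is}).
\emph{Let $G\subset Z_{R}$ be a cylinder, let $w,f\in C(\overline G)$ with $f\ge0$, and suppose that $w_{t}-\MM^{+}(D^{2}w)\le f$ in $G$ and $w\le0$ on $\partial_{p}G$. Then
\[
\sup_{G}w\le CR^{d/(d+1)}\norm{f}_{L^{d+1}(\Gamma)},
\]
where $\Gamma$ is the set of $z_{0}\in G$ such that $w(z_{0})>0$ and, for some $p\in\RR^{d}$,
\begin{equation}\label{contact}
w(z)\le w(z_{0})+p\cdot(x-x_{0})\quad\text{for all }z\in G\text{ with }t\le t_{0}.
\end{equation}}
(For a base other than a ball, extend $(w-\gamma)_{+}$ by zero and let $\gamma\downarrow0$.)

\medskip
\noindent\textbf{Krylov--Safonov Estimate} (\cite{wang,is}, with the boundary barriers of \cite{ckls}).
\emph{Suppose that $w_{t}-\MM^{+}(D^{2}w)\le A$ and $w_{t}-\MM^{-}(D^{2}w)\ge-A$. There is $\sigma\in(0,1)$, with the same dependence as $c$, for which the following hold. If the inequalities hold in $Q_{1}$ and $|w|\le A$, then $|w(z)-w(z')|\le CA\,d_{p}(z,z')^{\sigma}$ in $Q_{1/2}$. If they hold in $D_{T}$, $w\in C(\overline{D_{T}})$, and the boundary values of $w$ are bounded by $A$ and $A$-Lipschitz, then $|w|\le CA$ and $|w(z)-w(z')|\le CA|z-z'|^{\sigma}$ in $\overline{D_{T}}$.}

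\medskip
\noindent\textbf{$W^{3,\epsilon}$ Estimate} (Daniel \cite[Theorem 1.2]{daniel}).
\emph{Let $H:\Sd\to\RR$ satisfy \textup{(F3)}, and let $w_{t}=H(D^{2}w)$ in $Q_{1}$. There is $\nu=\nu(d,\la,\La)>0$ such that, for each $A>0$ and every $z_{0}\in Q_{1/2}(0,-\frac14)$ outside a set of measure at most $C(\sup|w|+|H(0)|)^{\nu}A^{-\nu}$, some quadratic $P$ satisfies}
\[
|w-P|\le A\,d_{p}(\cdot,z_{0})^{3}\quad\text{in }Q_{1/4}(z_{0}).
\]

The last estimate is used only in Section \ref{secfinal}. We also need two routine consequences of comparison.

\begin{lemma}\label{diff}
Let $\delta\ge0$, and let $v_{1}$ be a subsolution and $v_{2}$ a supersolution of $\delta v+v_{t}-F(M+D^{2}v,z)=f_{i}$, for continuous $f_{1}$ and $f_{2}$ respectively. Then $w=v_{1}-v_{2}$ satisfies $\delta w+w_{t}-\MM^{+}(D^{2}w)\le f_{1}-f_{2}$.
\end{lemma}

\begin{proof}
Otherwise a smooth $\vp$ touches $w$ strictly from above at a point $z_{0}$ where $\delta\vp+\vp_{t}-\MM^{+}(D^{2}\vp)>f_{1}-f_{2}$. Take $r$ small, and then $\gamma>0$ small. In $Q_{r}(z_{0})$, the functions $v_{1}$ and $v_{2}+\vp-\gamma$ are a subsolution and a supersolution with a common constant right side. They are ordered on $\partial_{p}Q_{r}(z_{0})$ but not at $z_{0}$, which contradicts comparison.
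\end{proof}

\begin{lemma}\label{local}
Let $R\ge1$, $A\ge0$, and $G=B_{R}\times(-R^{2},t_{1}]$ with $0\le t_{1}\le R^{2}$. Let $w,f\in C(\overline G)$ satisfy $f\ge0$, $w\le A$ and $w+w_{t}-\MM^{+}(D^{2}w)\le f$ in $G$. Then
\[
w\le\frac{CA}{R^{2}}+CR^{2}\Big(\frac{1}{|Z_{R}|}\int_{G}f^{d+1}\Big)^{1/(d+1)}\quad\text{in }G\cap Z_{1}.
\]
\end{lemma}

\begin{proof}
The function $\psi=AR^{-2}(|x|^{2}+R^{-2}t^{2}+2d\La+2)$ satisfies $\psi+\psi_{t}-\MM^{+}(D^{2}\psi)\ge0$ in $G$ and $\psi\ge A$ on $\partial_{p}G$. Hence the ABP estimate applies to $(w-\psi)_{+}$ with right side $f$.
\end{proof}

\subsection{Properties of the Discounted Problem}
For $U\subset\RR^{d+1}$, let $\BB(U)$ be the $\sigma$-algebra generated by the variables $F(M,z,\cdot)$ with $M\in\Sd$ and $z\in U$. We write $X^{M}_{\delta}$ when the matrix needs to be shown.

\begin{lemma}\label{disc}
Equation \eqref{cell} has a unique bounded solution $v_{\delta}$, and $X_{\delta}=\delta v_{\delta}$ has the following properties.
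\begin{itemize}
\item[(i)] $|X_{\delta}|\le K$ and $X_{\delta}(z,\om)=X_{\delta}(0,\tau_{z}\om)$.
\item[(ii)] $\la\norm{N}\le X^{M+N}_{\delta}-X^{M}_{\delta}\le\La\norm{N}$ for $N\ge0$. In particular, $X^{M}_{\delta}$ is $\La$-Lipschitz in $M$.
\item[(iii)] $|X_{\delta}(z)-X_{\delta}(z')|\le CK\big(\sqrt\delta\,d_{p}(z,z')\big)^{\sigma}$.
\item[(iv)] If $R\ge1$ and $G=Q_{R/\sqrt\delta}(z)$, there is a $\BB(\overline G)$-measurable $Y$ with $|Y|\le K$ and $|X_{\delta}(z)-Y|\le CKR^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For a cylinder $G$ over a ball, let $v^{G}$ solve the equation in $G$ with zero boundary values. Comparison with constants gives $|\delta v^{G}|\le K$. By stability, $v^{G}$ depends continuously on the restriction of $F$ to $\Sd\times\overline G$, so it is $\BB(\overline G)$-measurable.

If $v$ is a subsolution and $v'$ a supersolution in $Q_{R/\sqrt\delta}(z)$, Lemmas \ref{diff} and \ref{local} give, after rescaling,
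\begin{equation}\label{loc}
\delta(v-v')(z)\le CR^{-2}\sup\delta|v-v'|.
\end{equation}
Hence $v^{Z_{r}}$ converges locally uniformly, as $r\to\infty$, to a solution with $|X_{\delta}|\le K$. Letting $R\to\infty$ in \eqref{loc} shows that bounded subsolutions lie below bounded supersolutions in $\RR^{d+1}$. This gives uniqueness, and thus (i). It also gives (ii), by comparing $v^{M+N}_{\delta}$ with $v^{M}_{\delta}$ plus a constant. For (iii), apply the interior Krylov--Safonov estimate with $A=2K$ to translates of $X_{\delta}(x/\sqrt\delta,t/\delta)$; for distant points use (i). For (iv), take $Y=\delta v^{G}(z)$ and use \eqref{loc}.
\end{proof}

\subsection{The Mixing Hypothesis}
For $r\ge1$, set
\[
\alpha(r)=\sup\Big\{\big|\PP[A\cap A']-\PP[A]\PP[A']\big|:\ A\in\BB(C_{r}),\ A'\in\BB\big(\{z:d_{p}(z,C_{r})\ge r\}\big)\Big\}.
\]
The rate prescribed in \cite{lin} is that, for some $c_{0}>0$, one has $\alpha(r)\le\delta$ whenever $r>\delta^{c_{0}\ln\delta}$. Equivalently,
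\begin{equation}\label{mix}
\alpha(r)\le\exp\big(-\sqrt{\ln r/c_{0}}\,\big).
\end{equation}

Theorem \ref{qual} uses instead the ordinary multiparameter ergodic theorem for increasing convex sets \cite[Section 12.2]{dvj}: under (F2), if $f$ is a bounded random variable, the average of $f(\tau_{z}\om)$ over $z\in Z_{r}$ tends to $\EE f$ almost surely as $r\to\infty$.

\section{The Homogenization of \eqref{hom}}\label{sechom}
\subsection{The Construction of $\Fb$}
The following deterministic inequality is the basis of both theorems.

\begin{proposition}[Maximal inequality]\label{max}
Fix $M$ and $\om$. Let $\ell\le K$, let $\DD\subset(0,\infty)$ be a finite set with least element $\delta_{*}$, and put
\[
S=\{z\in\RR^{d+1}:X_{\delta}(z)\le\ell\text{ for all }\delta\in\DD\}.
\]
Then, for all $\ve>0$ and $R\ge1$,
\begin{equation}\label{maxineq}
\sup_{Z_{1/\ve}}\big(\ell-X_{\ve^{2}}\big)\le CK\bigg[\frac{1}{R^{2}}+\frac{\ve^{2}}{\delta_{*}}+R^{2}\Big(\frac{|S\cap Z_{R/\ve}|}{|Z_{R/\ve}|}\Big)^{1/(d+1)}\bigg].
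\end{equation}
\end{proposition}

\begin{proof}
We may assume $\ell\ge-K$, since otherwise the left side is negative. Let
\[
V=\max_{\delta\in\DD}\Big(v_{\delta}-\frac{\ell}{\delta}\Big)=\max_{\delta\in\DD}\frac{X_{\delta}-\ell}{\delta}.
\]
Then $|V|\le2K/\delta_{*}$, and $S=\{V\le0\}$ is closed. Suppose that a smooth $\vp$ touches $V$ from above at $z$, and let $\delta$ attain the maximum at $z$. Then $\vp$ also touches $v_{\delta}-\ell/\delta$ from above, so
\[
\vp_{t}(z)-F(M+D^{2}\vp(z),z)\le-X_{\delta}(z).
\]
If $z\notin S$, then $V(z)>0$, and so $-X_{\delta}(z)<-\ell$. In any case $-X_{\delta}(z)\le-\ell+2K$. Thus, for every continuous $f\ge\mathbf 1_{S}$,
\[
V_{t}-F(M+D^{2}V,z)\le-\ell+2Kf.
\]
The function $v_{\ve^{2}}$ solves the same equation with right side $-X_{\ve^{2}}$. By Lemma \ref{diff}, the difference $W=V-v_{\ve^{2}}$ satisfies
\[
W_{t}-\MM^{+}(D^{2}W)\le X_{\ve^{2}}-\ell+2Kf.
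\]
Now set $w(x,t)=\ell+\ve^{2}W(x/\ve,t/\ve^{2})-2K\ve^{2}/\delta_{*}$. Evaluating $X_{\ve^{2}}$ and $f$ at $(x/\ve,t/\ve^{2})$, we have
\[
\ell-X_{\ve^{2}}-\frac{4K\ve^{2}}{\delta_{*}}\le w\le\ell-X_{\ve^{2}}\le2K,
\qquad\text{and hence}\qquad
w+w_{t}-\MM^{+}(D^{2}w)\le2Kf.
\]
Apply Lemma \ref{local} in $Z_{R}$, and let $f$ decrease to $\mathbf 1_{S}$.
\end{proof}

\begin{proposition}\label{conv}
There is $\Fb:\Sd\to\RR$, satisfying \textup{(F3)} and $|\Fb(0)|\le K_{0}$, such that almost surely, for every $L>0$,
\[
\Er_{\ve}(L):=\sup_{\norm{M}\le L}\ \sup_{Z_{1/\ve}}\big|X^{M}_{\ve^{2}}-\Fb(M)\big|\longrightarrow0\quad\text{as }\ve\to0.
\]
\end{proposition}

\begin{proof}
Fix $M$. By Lemma \ref{disc}(i) and (iii), the variables $\overline\ell=\limsup_{j}X_{1/j}(0)$ and $\underline\ell=\liminf_{j}X_{1/j}(0)$ are invariant under every $\tau_{z}$. They are therefore almost surely constant.

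Let $\ell<\overline\ell$ and $\DD=\{1,\frac12,\dots,\frac1n\}$. By the definition of $\overline\ell$, the probability $p_{n}=\PP[0\in S]$ tends to $0$ as $n\to\infty$. By the ergodic theorem, the density in \eqref{maxineq} tends to $p_{n}$ as $\ve\to0$. Hence, almost surely,
\[
\limsup_{\ve\to0}\ \sup_{Z_{1/\ve}}\big(\ell-X_{\ve^{2}}\big)\le CK\big(R^{-2}+R^{2}p_{n}^{1/(d+1)}\big).
\]
Let $n\to\infty$, then $R\to\infty$, then $\ell\uparrow\overline\ell$, along sequences. Together with the mirror image, this gives
\[
\overline\ell\le\liminf_{\ve\to0}\ \inf_{Z_{1/\ve}}X_{\ve^{2}}\le\limsup_{\ve\to0}\ \sup_{Z_{1/\ve}}X_{\ve^{2}}\le\underline\ell\le\overline\ell .
\]
Define $\Fb(M)=\overline\ell$. The properties of $\Fb$ follow from Lemma \ref{disc}(i) and (ii). By the Lipschitz bound in (ii), convergence for a countable dense set of matrices implies convergence uniformly on $\{\norm{M}\le L\}$.
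\end{proof}

\subsection{The Proof of Theorem \ref{qual}}
We state the perturbed test function argument in a form that serves both theorems.

\begin{lemma}\label{ptf}
Let $u^{\ve}$ solve the equation in \eqref{hom} in $Q_{h}(z_{0})\subset Z_{1}$, where $h\le1$, and be continuous on the closure. Let $P$ be a quadratic with $\norm{D^{2}P}\le L$. If $\gamma>0$ and
\[
u^{\ve}-P\le(u^{\ve}-P)(z_{0})+\gamma h^{2}\quad\text{in }Q_{h}(z_{0}),
\]
then $P_{t}-\Fb(D^{2}P)\le C\big(\gamma+h^{-2}\Er_{\ve}(L)\big)$.
\end{lemma}

\begin{proof}
Write $M=D^{2}P$, $\Er=\Er_{\ve}(L)$ and $\chi(x,t)=X^{M}_{\ve^{2}}(x/\ve,t/\ve^{2})-\Fb(M)$. Then $|\chi|\le\Er$ in $Z_{1}$, and by \eqref{cell},
\[
(P+\chi)_{t}-F\big(D^{2}(P+\chi),x/\ve,t/\ve^{2}\big)=P_{t}-\Fb(M)-\chi .
\]
By Lemma \ref{diff}, the function $w=u^{\ve}-P-\chi$ satisfies $w_{t}-\MM^{+}(D^{2}w)\le\Fb(M)-P_{t}+\Er$. Moreover $w\le w(z_{0})+\gamma h^{2}+2\Er$ in $Q_{h}(z_{0})$. With $a=2\gamma+2h^{-2}\Er$, the function $w-a(|x-x_{0}|^{2}+t_{0}-t)$ is smaller on $\partial_{p}Q_{h}(z_{0})$ than at $z_{0}$. It thus has a maximum in $Q_{h}(z_{0})$, where we obtain $-(1+2d\La)a\le\Fb(M)-P_{t}+\Er$.
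\end{proof}

The function $r^{-2}u^{\ve}(rx,r^{2}t)$ solves the same equation with $\ve/r$ in place of $\ve$. After a fixed dilation, we may therefore assume, here and in Section \ref{secfinal}, that $D_{2T}\subset Z_{1}$.

\begin{proof}[Proof of Theorem \ref{qual}]
Fix $\om$ for which Proposition \ref{conv} holds. By comparison, a change in $g$ of size $\gamma$ changes $u^{\ve}$ and $u$ by at most $\gamma$, so we may take $g$ Lipschitz. The family $\{u^{\ve}\}$ is then precompact in $C(\overline{D_{T}})$, by the Krylov--Safonov estimate. Let $\tilde u$ be its limit along a sequence $\ve\to0$.

Suppose that a smooth $\vp$ touches $\tilde u$ from above at $z_{0}\in D_{T}$. Let $P$ be the quadratic with $|\vp-P|\le C_{\vp}h^{3}$ in $Q_{h}(z_{0})$ for small $h$. Lemma \ref{ptf} applies with $\gamma=C_{\vp}h+2h^{-2}\norm{u^{\ve}-\tilde u}_{\infty}$. Letting $\ve\to0$ and then $h\to0$ gives $\vp_{t}-\Fb(D^{2}\vp)\le0$ at $z_{0}$. So $\tilde u$ is a subsolution of \eqref{limit}, and by symmetry a supersolution. By uniqueness, $\tilde u=u$.
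\end{proof}

\section{A Rate of Decay for the Approximate Correctors}\label{secrate}
From now on we assume (F5).

\begin{proposition}\label{rate}
For every $M\in\Sd$ and $\ve\in(0,1)$,
\[
\EE\sup_{Z_{1/\ve}}\big|X_{\ve^{2}}-\Fb(M)\big|\le CK\exp\big(-c|\ln\ve|^{1/2}\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Separating the scales.} Fix an integer $n\ge2$ and let $N=2^{n}$. For the $2n$ indices $n<k\le3n$, put
\[
r_{k}=N^{3k},\qquad\delta_{k}=r_{k}^{-2},\qquad z_{k}=(0,-r_{k}^{2}/N^{2}),\qquad G_{k}=Q_{Nr_{k}}(z_{k}).
\]
Use Lemma \ref{disc}(iii) to move from $0$ to $z_{k}$, and then apply Lemma \ref{disc}(iv). This gives $\BB(\overline{G_{k}})$-measurable variables $Y_{k}$, bounded by $K$, such that
\[
|X_{\delta_{k}}(0)-Y_{k}|\le\eta:=CKN^{-\sigma}.
\]
For $r=2Nr_{k}$, the sets $\overline{G_{j}}$ with $j\le k$ lie in $C_{r}$. Those with $j>k$ lie in $\{t\le-N^{4}r_{k}^{2}\}\subset\{t\le-2r^{2}\}$, at distance at least $r$ from $C_{r}$. Since $r\ge2^{3n^{2}}$, condition \eqref{mix} yields
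\begin{equation}\label{indep}
\PP[A\cap A']\le\PP[A]\PP[A']+e^{-cn}
\end{equation}
whenever $A$ is determined by $(Y_{j})_{j\le k}$ and $A'$ by $(Y_{j})_{j>k}$.

\emph{Step 2: The median of the medians.} Let $m_{k}$ be a median of $Y_{k}$, and let $m\in[-K,K]$ be the $n$-th smallest of the $2n$ numbers $m_{k}$. There are indices $k_{1}<\dots<k_{n}$ with $m_{k_{i}}\ge m$, and for these $\PP[Y_{k_{i}}<m]\le\frac12$. Let $q_{i}=\PP[Y_{k_{1}}<m,\dots,Y_{k_{i}}<m]$. By \eqref{indep}, $q_{i+1}\le\frac12q_{i}+e^{-cn}$. Hence $q_{n}\le2^{-n}+2e^{-cn}\le3e^{-c_{1}n}$ for some $c_{1}>0$.

Apply Proposition \ref{max} with $\ell=m-2\eta$ and $\DD=\{\delta_{k_{1}},\dots,\delta_{k_{n}}\}$. If $0\in S$, then every $Y_{k_{i}}$ is less than $m$. By stationarity, the density in \eqref{maxineq} therefore has expectation at most $q_{n}$. Also $\delta_{*}\ge2^{-18n^{2}}$. For $\ve\le2^{-10n^{2}}$, Jensen's inequality gives
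\[
\EE\sup_{Z_{1/\ve}}\big(m-X_{\ve^{2}}\big)_{+}\le2\eta+CK\big(R^{-2}+2^{-2n^{2}}+R^{2}e^{-c_{1}n/(d+1)}\big)\le CKe^{-cn},
\]
where we chose $R=e^{c_{1}n/(4d+4)}$. There are also $n$ indices with $m_{k}\le m$, and they give the mirror estimate with the same $m$. Thus
\begin{equation}\label{tom}
\EE\sup_{Z_{1/\ve}}\big|X_{\ve^{2}}-m\big|\le CKe^{-cn}\qquad\text{for all }\ve\le2^{-10n^{2}}.
\end{equation}

\emph{Step 3: Identifying the constant.} The number $m$ does not depend on $\ve$. Letting $\ve\to0$ in \eqref{tom} shows that $|m-\Fb(M)|\le CKe^{-cn}$, so \eqref{tom} holds with $\Fb(M)$ in place of $m$. Given $\ve\le2^{-40}$, take the largest $n$ with $\ve\le2^{-10n^{2}}$. For larger $\ve$, the claim follows from $|X_{\ve^{2}}|\le K$.
\end{proof}

\begin{corollary}\label{unif}
For $L\ge1$ and $\ve\in(0,1)$, we have $\EE\,\Er_{\ve}(L)\le CL^{d^{2}+1}\exp(-c|\ln\ve|^{1/2})$.
\end{corollary}

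\begin{proof}
Let $\kappa$ be the exponential factor in Proposition \ref{rate}. For $\gamma\in(0,1]$, the ball $\{\norm{M}\le L\}$ has a $\gamma$-net with at most $(3L/\gamma)^{d^{2}}$ points. Since $X^{M}_{\ve^{2}}$ and $\Fb$ are $\La$-Lipschitz in $M$, summing over the net gives $\EE\,\Er_{\ve}(L)\le2\La\gamma+C(L/\gamma)^{d^{2}}L\kappa$. Take $\gamma=\kappa^{1/(d^{2}+1)}$.
\end{proof}

\section{The Proof of Theorem \ref{quant}}\label{secfinal}
It remains to control $u^{\ve}-u$ by $\Er_{\ve}$. The difficulty is that $u$ need not be $C^{2}$. We show that $u$ nevertheless has a quadratic expansion at one of the many points where Lemma \ref{ptf} could be applied.

\begin{proposition}\label{det}
There are $\beta>3$ and $\theta_{0}\in(0,1)$, with the same dependence as $C$, such that the following holds. If $|g|\le1$ and $g$ is $1$-Lipschitz, then for all $\om$, $\ve>0$ and $\theta\in(0,\theta_{0}]$,
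\[
\norm{u^{\ve}-u}_{L^{\infty}(D_{T})}\le C\theta^{\sigma}+C\theta^{-3\beta}\Er_{\ve}(\theta^{-\beta}).
\]
\end{proposition}

\begin{proof}
By symmetry, it suffices to bound $J=\max_{\overline{D_{T}}}(u^{\ve}-u)$. Set $g(x,t)=g(x,T)$ for $t>T$, and continue $u^{\ve}$ and $u$ as solutions in $D_{2T}$. By the Krylov--Safonov estimate, both are bounded and $\sigma$-H\"older there, with constant $C$. Define
\[
U(z)=\max_{z'\in\overline{D_{2T}}}\big\{u^{\ve}(z')-\theta^{-2}|z-z'|^{2}\big\},\qquad z\in\overline{D_{T}}.
\]
Any maximizer satisfies $|z'-z|\le A_{1}\theta$ for a constant $A_{1}$, so $u^{\ve}\le U\le u^{\ve}+C\theta^{\sigma}$. Consequently, for a constant $A_{2}\ge1$, we have $U-u\le A_{2}\theta^{\sigma}$ within distance $(A_{1}+3)\theta$ of $\partial_{p}D_{T}$. We may assume $J>4A_{2}\theta^{\sigma}$. Then
\[
W=U-u-\frac{J}{4}\Big(1+\frac{t}{T}\Big)
\]
is negative in that boundary layer, and $\max W\ge J/2\ge\theta$.

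\emph{Step 1: There are many contact points.} Suppose that a smooth $\vp$ touches $W$ from above at $z_{0}\in D_{T}$. Let $z_{0}'$ be a maximizer for $U(z_{0})$, and put $q(z)=u^{\ve}(z_{0}')-\theta^{-2}|z-z_{0}'|^{2}$. Since $q$ touches $U$ from below at $z_{0}$, the function $q-\vp-\frac J4(1+\frac tT)$ touches $u$ from below there. The equation for $u$ gives, at $z_{0}$,
\[
q_{t}-\vp_{t}\ge\Fb(D^{2}q-D^{2}\vp)\ge-K_{0}-2d\La\theta^{-2}-\MM^{+}(D^{2}\vp).
\]
As $|q_{t}(z_{0})|\le C/\theta$, this proves that $W_{t}-\MM^{+}(D^{2}W)\le C\theta^{-2}$ in $D_{T}$. By the ABP estimate, the contact set $\Gamma$ of $W$ satisfies
\[
|\Gamma|\ge c(\theta^{2}\max W)^{d+1}\ge c\,\theta^{3(d+1)}.
\]
Since $W>0$ on $\Gamma$, the $(A_{1}+3)\theta$-neighborhood of $\Gamma$ lies in $D_{2T}$, provided $\theta_{0}$ is small.

\emph{Step 2: One of them is a regular point of $u$.} Fix $\beta$ with $(\beta-3)\nu>3(d+1)$, and let $L=\theta^{-\beta}$. Cover $\Gamma$ by at most $C\theta^{-d-2}$ cylinders $Q_{\theta/2}(x_{i},t_{i}-\theta^{2}/4)$, each of which meets $\Gamma$. Then $Q_{\theta}(x_{i},t_{i})\subset D_{2T}$. Apply the $W^{3,\epsilon}$ estimate to each $u(x_{i}+\theta x,t_{i}+\theta^{2}t)$, with $H=\theta^{2}\Fb(\theta^{-2}\,\cdot\,)$ and $A=L\theta^{3}$. In the original variables, the exceptional sets have total measure at most $C\theta^{(\beta-3)\nu}$, which is less than $|\Gamma|$ if $\theta_{0}$ is small. So there are $z_{0}\in\Gamma$ and a quadratic $P$ with
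\begin{equation}\label{exp}
|u-P|\le L\,d_{p}(\cdot,z_{0})^{3}\quad\text{in }Q_{\theta/4}(z_{0}).
\end{equation}
Testing the equation for $u$ with $P\pm\gamma(|x-x_{0}|^{2}+t_{0}-t)$ and letting $\gamma\downarrow0$, we find $P_{t}=\Fb(D^{2}P)$. Moreover $|P|\le C+L\theta^{3}\le CL\theta^{3}$ in $Q_{\theta/4}(z_{0})$. Taking second differences in $x$ gives $\norm{D^{2}P}\le CL\theta\le L$, again for $\theta_{0}$ small.

\emph{Step 3: The test function.} Let $z_{0}'=z_{0}+\zeta$ be a maximizer for $U(z_{0})$, and let $h=\theta/(4L)$. Then $Q_{h}(z_{0})\subset D_{T}$ and $Q_{h}(z_{0}')\subset D_{2T}$. Let $p$ be given by \eqref{contact} for $W$, and put $\tilde P=P+p\cdot x+\frac{J}{4T}t$. For $z\in Q_{h}(z_{0})$, the definition of $U$, followed by \eqref{contact} and \eqref{exp}, gives
\[
u^{\ve}(z+\zeta)-u^{\ve}(z_{0}')\le U(z)-U(z_{0})\le\tilde P(z)-\tilde P(z_{0})+3Lh^{3}.
\]
Since $3Lh\le\theta$, Lemma \ref{ptf} applies in $Q_{h}(z_{0}')$ to $\tilde P(\cdot-\zeta)$, with $\gamma=\theta$. We obtain
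\[
\frac{J}{4T}=\tilde P_{t}-\Fb(D^{2}\tilde P)\le C\big(\theta+h^{-2}\Er_{\ve}(L)\big).
\]
Finally, $h^{-2}\le16\,\theta^{-3\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
For $g$ as in Proposition \ref{det}, Corollary \ref{unif} gives
\[
\EE\norm{u^{\ve}-u}_{\infty}\le C\theta^{\sigma}+C\theta^{-\beta(d^{2}+4)}\exp\big(-c|\ln\ve|^{1/2}\big).
\]
Take $\theta=\theta_{0}\exp(-c'|\ln\ve|^{1/2})$ with $c'$ small. The right side is then at most $C\kappa_{\ve}^{2}$, for a suitable choice of $c$ in the definition of $\kappa_{\ve}$.

If $g$ is bounded by $A\ge1$ and $A$-Lipschitz, divide the solutions by $A$. This replaces $F$ by $A^{-1}F(A\,\cdot\,,z,\om)$, and $\Fb$ by $A^{-1}\Fb(A\,\cdot\,)$, without changing $\la,\La,K_{0},c_{0}$. Hence $\EE\norm{u^{\ve}-u}_{\infty}\le CA\kappa_{\ve}^{2}$. This bound keeps its form when the dilation of Section \ref{sechom} is undone.

For a continuous $g$, let
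\[
\tilde g(z)=\min_{z'\in\partial_{p}D_{T}}\big\{g(z')+2\norm{g}_{\infty}\kappa_{\ve}^{-1}|z-z'|\big\}.
\]
Then $|g-\tilde g|\le\mu_{g}(\kappa_{\ve})$, and the previous bound applies to $\tilde g$ with $A=1+2\norm{g}_{\infty}/\kappa_{\ve}$. The comparison principle now gives \eqref{mainrate}.

If $g$ is H\"older, the right side of \eqref{mainrate} is at most $\exp(-2|\ln\ve|^{1/3})$ for small $\ve$. Since $\ve^{|\ln\ve|^{-2/3}}=\exp(-|\ln\ve|^{1/3})$, Markov's inequality yields \eqref{linrate}.
\end{proof}

\appendix
\section{On the Hypotheses of Theorem \ref{quant}}\label{app}
We justify the two remarks made after Theorem \ref{quant}.

\subsection{Mixing for unit cubes gives no uniform rate}
We construct media with common constants in (F3) and (F4), and with $\BB(C_{1})$ independent of $\BB(\{d_{p}(\cdot,C_{1})\ge r_{0}\})$ for a common $r_{0}$, which homogenize arbitrarily slowly. Since a mixing coefficient never exceeds $1/4$, these media satisfy the unit-cube version of \eqref{mix} with a common $c_{0}$.

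Let $\phi\ge0$ be smooth, nonzero and supported in $\{|z|<1\}$, and put $\varrho=2d+2$. Let $H$ be smooth, supported in $\{|z|<\varrho+1\}$, and equal to $b\,(t-|x|^{2}/2d)$ for $|z|\le\varrho$, with $b>0$ so small that $|H_{t}|,|\Delta H|\le\frac12$. Keep those points $p$ of a unit Poisson process in $\RR^{d+1}$ which have no other point within distance $2\varrho+2$, and give them independent fair signs $\xi_{p}$. For $\vartheta:\RR^{d+1}\to\{\pm1\}$, define
\[
h=\sum_{p}\xi_{p}H(\cdot-p),\qquad\pi=1-\Delta h,\qquad a=\frac{1+h_{t}}{\pi},\qquad f=\sum_{p}\vartheta(p)\xi_{p}\phi(\cdot-p),
\]
and $F^{\vartheta}(M,z)=a(z)\tr M+f(z)$. Then $\pi_{t}+\Delta(a\pi)=0$. On $\{|z-p|\le\varrho\}$, we have $a=1$ and $\pi=1+b\xi_{p}$.

For $\vartheta\equiv\pm1$, the medium is stationary with a finite range of dependence. Multiply \eqref{cell}, with $M=0$, by $\pi$, take expectations, and integrate by parts using stationarity. This gives
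\[
\EE[\pi(0)X_{\delta}(0)]=\EE[\pi(0)f(0)]=\pm b\,\EE\sum_{p}\phi(-p).
\]
Since $\EE\,\pi(0)=1$, the two effective operators have opposite signs at $M=0$. Their solutions $u^{+}$ and $u^{-}$ with $g=0$ are therefore different. Set $\gamma=\frac14\norm{u^{+}-u^{-}}_{\infty}$.

The law of $F^{\vartheta}$ on $C_{1}$ does not depend on $\vartheta$. Indeed, if $C_{1}$ meets the support of $\phi(\cdot-p)$, then it lies in $\{|z-p|\le\varrho\}$, where only the fair sign $\vartheta(p)\xi_{p}$ is visible. Otherwise $f=0$ on $C_{1}$. Now take $\vartheta_{j}(z)=\operatorname{sign}\Xi(z/j)$, where $\Xi$ is an independent, smooth, centered, stationary Gaussian field with unit variance and compactly supported covariance. Each $F^{\vartheta_{j}}$ is stationary and ergodic. Given $\Xi$, its range of dependence is bounded in terms of $d$, and its law on $C_{1}$ does not involve $\Xi$. This proves the stated independence.

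Fix any $\ve$ so small that, for both constant choices of $\vartheta$, we have $\norm{u^{\ve}-u^{\pm}}_{\infty}<\gamma$ with probability at least $3/4$. For each sign, the probability that $\vartheta_{j}$ takes that sign throughout the bounded region which determines $u^{\ve}$ tends to $1/2$ as $j\to\infty$. Any deterministic $u$ is at distance at least $2\gamma$ from $u^{+}$ or from $u^{-}$. Hence $\PP[\norm{u^{\ve}-u}_{\infty}\ge\gamma]\ge1/3$ for the medium $F^{\vartheta_{j}}$, once $j$ is large.

\subsection{Continuity of $g$ does not give \eqref{linrate}}
Let $F=a(z)\tr M$, where $1\le a\le2$ is stationary, has bounded derivatives and a finite range of dependence, and is not deterministic. By linearity, $\Fb(M)=\bar a\tr M$, and $N_{\ve}(g)=\EE\norm{u^{\ve}-u}_{\infty}$ is a seminorm with $N_{\ve}(g)\le2\norm{g}_{\infty}$. Take $x_{0}\in D$ and $g_{\ve}=\psi((x-x_{0})/\ve)$, where $\psi\in C_{c}^{\infty}(B_{1})$, $|\psi|\le1$ and $\Delta\psi(0)\ne0$. The Schauder estimates give, for these data,
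\[
(u^{\ve}-u)(x_{0},\ve^{2}s)=s\big(a(x_{0}/\ve,0)-\bar a\big)\Delta\psi(0)+o(s)\quad\text{as }s\downarrow0,
\]
uniformly in $\om$ and in small $\ve$. Fixing a small $s$, we find $\liminf_{\ve\to0}N_{\ve}(g_{\ve})>0$. By the uniform boundedness principle, $|\ln\ve|\,N_{\ve}(g)$ is unbounded as $\ve\to0$ for some continuous $g$. For that $g$, no estimate of the form \eqref{linrate} holds, whatever constants are inserted.

\end{document}
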